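\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cP}{\mathcal{P}}

\title{Intervals of cycle lengths in graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n(k)$ be the least order of a triangle-free graph of chromatic number $k$. We prove that every such graph has cycles of at least $n(k-o(k))$ consecutive lengths. This gives $(\frac12-o(1))k^2\log k$ consecutive lengths, where the previous constant was $\frac1{64}$, and it proves a strong form of a conjecture of Kostochka, Sudakov and Verstra\"ete for almost all $k$. The same method applies to the independence ratio and to other hereditary properties. We also prove that every graph of large chromatic number $k$ has cycles of all lengths in an interval $[\ell,ck\ell]$, where $c>0$ is absolute. Hence the reciprocals of its odd cycle lengths sum to at least $\frac12\log k-O(1)$, which answers a question of Sudakov and Verstra\"ete.
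\end{abstract}

\section{Introduction}

Write $\chi(G)$ for the chromatic number of a finite graph $G$, and $\alpha(X)$ for the independence number of $G[X]$. The \emph{independence ratio} of $G$ is
\[ \iota(G)=\max_{\emptyset\ne X\subset V(G)}\frac{|X|}{\alpha(X)}, \]
so that $\iota(G)\le\chi(G)$. Sudakov and Verstra\"ete~\cite{SV} used this parameter to study several problems of Erd\H{o}s on cycle lengths. We return to two of these problems. Throughout, $\mu$ stands for either $\chi$ or $\iota$, and logarithms are natural unless a base is shown.

\subsection{Many cycles in triangle-free graphs}

Erd\H{o}s conjectured that triangle-free graphs of chromatic number $k$ have $k^{2-o(1)}$ different cycle lengths. The main theorem of~\cite{SV} gives $\Omega(k^2\log k)$ consecutive lengths under the stronger assumption $\iota(G)\ge k$. Kostochka, Sudakov and Verstra\"ete~\cite{KSV} then proved the conjecture. They showed that $\chi(G)\ge k$ forces $(\frac1{64}-o(1))k^2\log k$ consecutive lengths, and a cycle of length at least $(\frac14-o(1))k^2\log k$.

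The obvious limit to such results is the number of vertices. For real $x$, let $n_\mu(x)$ be the least order of a triangle-free graph $G$ with $\mu(G)\ge x$. Kim~\cite{Kim} showed that $n_\mu(k)=O(k^2\log k)$. The bounds of Davies and Illingworth~\cite{DI}, Shearer~\cite{Sh}, and Hefty, Horn, King and Pfender~\cite{HHKP} give, in this order,
\begin{equation}\label{orders}
n_\chi(k)\ge(\tfrac12-o(1))k^2\log k,\qquad (1-o(1))k^2\log k\le n_\iota(k)\le(2+o(1))k^2\log k,
\end{equation}
and of course $n_\chi\le n_\iota$. It is conjectured in~\cite{KSV} that every triangle-free graph of chromatic number $k$ has a cycle of length at least $(1-o(1))n_\chi(k)$.

For consecutive lengths, the argument of~\cite{KSV} loses a factor of four in $k$. Even with (\ref{orders}) it yields only the constant $\frac1{32}$. Our main theorem removes this loss and also locates the interval.

\begin{theorem}\label{main}
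Let $k$ be sufficiently large, and let $G$ be a triangle-free graph with $\mu(G)\ge k$. Then $G$ has cycles of at least $k^{2+1/16}$ consecutive lengths, or $G$ has cycles of all lengths from $5$ to $n_\mu(k-k^{15/16})$.
\end{theorem}

Let $c_\mu(k)$ be the largest integer $c$ such that all triangle-free graphs with $\mu(G)\ge k$ have cycles of $c$ consecutive lengths.

\begin{corollary}\label{sharp}
For large $k$ we have $n_\mu(k-k^{15/16})-4\le c_\mu(k)\le n_\mu(k)$. In particular:
\begin{enumerate}
\item[(i)] $c_\chi(k)\ge(\frac12-o(1))k^2\log k$ and $c_\iota(k)\ge(1-o(1))k^2\log k$;
\item[(ii)] $c_\mu(k)\ge(1-k^{-1/32})n_\mu(k)$ for all but $O(K^{31/32})$ integers $k\le K$.
\end{enumerate}
\end{corollary}

Thus $c_\mu(k)/(k^2\log k)$ and $n_\mu(k)/(k^2\log k)$ have the same lower limit and the same upper limit. Any further improvement of the constants in (i) is therefore equivalent to an improvement of the lower bounds in (\ref{orders}). Part (ii) proves the conjecture of~\cite{KSV} for a set of $k$ of density one, with an interval of cycle lengths in place of a single long cycle. We do not prove that conjecture for every $k$; see Section~\ref{remarks}.

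\subsection{Hereditary properties}

As in~\cite{SV,KSV}, triangles play no special role. Let $\cP$ be a class of graphs closed under taking induced subgraphs, and let $n_{\cP,\mu}(x)$ be the least order of a graph $G\in\cP$ with $\mu(G)\ge x$. Adapting a definition from~\cite{KSV}, we call a positive non-decreasing function $f$ a \emph{$\beta$-bound for $\cP$}, where $\beta\ge1$, if for all sufficiently large $x$ and all $y\ge x$,
\[ n_{\cP,\chi}(x)\ge f(x)\qquad\text{and}\qquad f(y)\le(y/x)^\beta f(x). \]
In this setting the bound of~\cite{KSV} is $(1-o(1))f(k/4)$ consecutive lengths. The next theorem gives $(1-o(1))f(k)$, and more if $f$ underestimates the true order.

\begin{theorem}\label{general}
Let $f$ be a $\beta$-bound for $\cP$, let $\delta=1/(4\beta+7)$, and let $k$ be sufficiently large. Every $G\in\cP$ with $\mu(G)\ge k$ has cycles of at least $k^\delta f(k)$ consecutive lengths, or has cycles of all lengths from $2\lceil\beta+\frac12\rceil-1$ to $n_{\cP,\mu}(k-k^{1-\delta})$.
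\end{theorem}

For the class of all graphs, Gao, Huo, Liu and Ma~\cite{GHLM} proved the exact bound of $\chi(G)-2$ consecutive lengths. For a forbidden clique we obtain the following.

\begin{corollary}\label{clique}
Fix $s\ge3$, and let $\cP$ be the class of $K_{s+1}$-free graphs. For large $k$, every $G\in\cP$ with $\mu(G)\ge k$ has cycles of at least $n_{\cP,\mu}(k-k^{12/13})-2$ consecutive lengths.
\end{corollary}

All the results stated so far are proved in Section~\ref{sec3}.

\subsection{The Erd\H{o}s--Hajnal problem}

Let $L_\circ(G)$ be the sum of the reciprocals of the odd cycle lengths of $G$. Erd\H{o}s and Hajnal asked whether $L_\circ(G)\to\infty$ as $\chi(G)\to\infty$. It is shown in~\cite{SV} that $L_\circ(G)\ge\frac12\log\iota(G)-8\log^*n$ for $n$-vertex graphs, and that paper closes by asking whether $L_\circ(G)\ge\frac12\log\chi(G)-O(1)$.

Liu and Montgomery~\cite{LM} solved the Erd\H{o}s--Hajnal problem. They found all odd lengths in an interval $[\ell,k^{1-o(1)}\ell]$, where $k=\chi(G)$, and so obtained $L_\circ(G)\ge(\frac12-o(1))\log k$. For the sum over all cycle lengths under a density condition, an exact result was recently proved by Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS}. Using the main technical theorem of~\cite{LM}, we find an interval of the optimal ratio in which both parities occur.

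\begin{theorem}\label{ratio}
Let $k$ be sufficiently large. For every graph $G$ with $\chi(G)\ge k$ there is an integer $\ell\ge3$ such that $G$ has cycles of all lengths in $[\ell,10^{-6}k\ell]$.
\end{theorem}

Summing over the odd integers in this interval answers the question from~\cite{SV}.

\begin{corollary}\label{recip}
Every graph $G$ satisfies $L_\circ(G)\ge\frac12\log\chi(G)-O(1)$.
\end{corollary}

Complete graphs show that both statements are tight up to the constants. Theorem~\ref{ratio} is proved in Section~\ref{sec4}.

\section{Preliminary results}

We write $N_i(u)$ for the set of vertices at distance exactly $i$ from $u$. In a connected graph $F$, some $N_i(u)$ induces a subgraph of chromatic number at least $\chi(F)/2$, since levels of the same parity can share their colors.

\subsection{Highly connected subgraphs}

\begin{lemma}\label{conn}
Let $G$ be a graph.
\begin{enumerate}
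\item[(a)] $\mu(G)\le\mu(G-X)+\chi(G[X])$ for every $X\subset V(G)$.
\item[(b)] If $\kappa\ge2$ is an integer and $\mu(G)\ge4\kappa$, then $G$ has a $\kappa$-connected induced subgraph $H$ with $\mu(H)\ge\mu(G)-2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu=\chi$, part (a) is clear and part (b) follows from a theorem of Nguyen~\cite[Theorem 1.2]{N}. For $\mu=\iota$, part (a) holds because every set $Y$ satisfies
\[ |Y|=|Y\setminus X|+|Y\cap X|\le\bigl(\iota(G-X)+\chi(G[X])\bigr)\alpha(Y). \]
For (b), put $y=\iota(G)$ and take a minimal non-empty set $X$ with $y\alpha(X)\le|X|+\kappa$. Then $|X|\ge y-\kappa>\kappa$ and $\iota(G[X])\ge y-\kappa$. Suppose that deleting at most $\kappa$ vertices splits $G[X]$ into non-empty parts $A,B$ with no edges between them. By minimality,
\[ y\alpha(X)\ge y\alpha(A)+y\alpha(B)>|A|+|B|+2\kappa\ge|X|+\kappa, \]
a contradiction. So $G[X]$ is $\kappa$-connected.
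\end{proof}

\subsection{Long cycles and short cycles}

The first result below follows from~\cite[Theorem 2(i)]{KSV}, applied to the class of all subgraphs of members of $\cP$. The second is due to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}.

\begin{proposition}\label{long}
Let $f$ be a $\beta$-bound for $\cP$, and let $y$ be sufficiently large. If $F$ is a subgraph of a member of $\cP$ and $\chi(F)\ge y$, then $F$ has a cycle of length at least $f(y)/2$.
\end{proposition}

\begin{proposition}\label{short}
For $\ell\ge3$ and $m=\lfloor(\ell-1)/2\rfloor$, the Ramsey number $r(C_\ell,K_t)$ is $O(\ell t^{1+1/m})$, with an absolute implied constant.
\end{proposition}

Hence a graph with $n\ge2$ vertices and no $C_\ell$ has independence ratio $O(\ell n^{1/\lceil\ell/2\rceil})$. Repeatedly removing a largest independent set shows that its chromatic number is
\begin{equation}\label{efrs}
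O\bigl(\ell\,n^{1/\lceil\ell/2\rceil}\log n\bigr).
\end{equation}

\subsection{Cycles and paths of consecutive lengths}

We use the following lemma of Verstra\"ete~\cite{V}, which is implicit in~\cite{BS}.

\begin{proposition}\label{theta}
Let $\Theta$ be an odd cycle together with a chord, and let $(A,B)$ be a partition of $V(\Theta)$ into non-empty sets. For $1\le t<|V(\Theta)|$, some path of length $t$ in $\Theta$ has one end in $A$ and the other in $B$.
\end{proposition}

Part (a) of the next lemma is the double breadth-first search of~\cite{KSV}. Part (b) is a version with prescribed ends, which will let us join several such structures in series.

\begin{lemma}\label{bfs}
Let $F$ be a connected graph with $\chi(F)\ge16$, and let $u\in V(F)$. There is a subgraph $J\subset F$ with $\chi(J)\ge\chi(F)/4$ such that the following hold, where $L$ is the number of vertices in a longest path of $J$.
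\begin{enumerate}
\item[(a)] $F$ has cycles of $L-1$ consecutive lengths. If all vertices are within distance $\rho$ of $u$, the shortest of these lengths is at most $2\rho+1$.
\item[(b)] If $F$ is $2$-connected and $v\in V(F)\setminus\{u\}$, then $F$ has $u$--$v$ paths of $L-1$ consecutive lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $F[N_i(u)]$ has a component $F'$ with $\chi(F')\ge\chi(F)/2$. Some level of a breadth-first search tree of $F'$ contains a color-critical graph $J$ with $\chi(J)\ge\chi(F)/4\ge4$. Let $p_1\dots p_L$ be a longest path in $J$. As $J$ has minimum degree at least three, $p_1$ has a neighbor $p_j$ with $3\le j\le L-1$. Let $m\in\{L-1,L\}$ be even. The tree joins $p_1$ to $p_m$ by a path of even length through earlier levels. Together with $p_1\dots p_m$, this forms an odd cycle with at least $L$ vertices and with the chord $p_1p_j$. Call the cycle with this chord $\Theta$. Note that $V(\Theta)\subset N_i(u)$.

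In a breadth-first search tree of $F$ rooted at $u$, let $T$ be the minimal subtree containing $V(\Theta)$. Its leaves are the vertices of $\Theta$, and it branches at its vertex $z$ closest to $u$. For $w\in V(T)\setminus\{z\}$, let $A_w$ be the set of leaves descending from $w$, where $A_w=\{w\}$ if $w$ is a leaf. Both $A_w$ and $V(\Theta)\setminus A_w$ are non-empty. Go down $T$ from $w$ to $A_w$, follow a path given by Proposition~\ref{theta}, and return up $T$ to $z$. This produces $w$--$z$ paths in $T\cup\Theta$ of $L-1$ consecutive lengths. Taking $w$ to be a child of $z$ and adding the edge $wz$ proves (a).

For (b), the tree path from $u$ to $z$ contains a path from $\{u,v\}$ to $V(T)$ that ends at $z$. No single vertex separates these two sets. By the augmenting form of Menger's theorem~\cite[Section 3.3]{Di}, there are two disjoint paths from $\{u,v\}$ to $V(T)$, one of which still ends at $z$, and each meets $T$ only in its last vertex. Let $w$ be the end of the other path, and insert the $w$--$z$ paths found above.
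\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec3}

We first show that almost all of $\mu(G)$ is carried by a small subgraph. In that subgraph we then find a long path whose initial segments can be closed up into cycles of prescribed lengths.

Replacing $f(y)$ by $\max\{f(y),y\}$, we may assume that $f(y)\ge y$. Put
\[ M=k^\delta f(k),\quad x=\lceil k^{1-2\delta}\rceil,\quad r=\lceil k^{(2\beta+2)\delta}\rceil,\quad N=2rM,\quad d=\Bigl\lceil\frac{4N\log k}{x}\Bigr\rceil. \]
We have $f(x/8)\ge8^{-\beta}k^{-2\beta\delta}f(k)$ and $1-2\delta=(4\beta+5)\delta$. Therefore, as $k\to\infty$,
\begin{equation}\label{par}
r^2=o(x),\qquad M=o\bigl(rf(x/8)\bigr),\qquad d=o\bigl(f(x/8)\bigr),\qquad N=O\bigl(k^{\beta+(2\beta+3)\delta}\bigr).
\end{equation}
Let $G\in\cP$ have $\mu(G)\ge k$, and assume that $G$ does not have cycles of at least $M$ consecutive lengths.

\subsection{Passing to a small subgraph}

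The first claim holds for both choices of $\mu$. Its proof merges two cycles in the manner of~\cite{KSV}.

\begin{claim}\label{c1}
Let $F\subset G$ have $\mu(F)\ge4x$ and no cycle longer than $2M$. Then $F$ has a cycle $C$ with $\mu(F[V(C)])\ge\mu(F)-3x$.
\end{claim}

\begin{proof}
By Lemma~\ref{conn}(b), $F$ has an $x$-connected subgraph $H$ with $\mu(H)\ge\mu(F)-2x$. Let $C$ be a longest cycle of $H$, so that $|C|\ge x$. By Lemma~\ref{conn}(a), it is enough to show that $\chi(H-V(C))<x$.

Suppose not. By Proposition~\ref{long} and a minimum degree argument, a longest cycle $C'$ of $H-V(C)$ has length at least $\max\{x,f(x)/2\}$. There are $x$ disjoint paths from $C$ to $C'$, and two of them start at the ends of an arc of $C$ of length at most $|C|/x$. Replace this arc by a detour along the two paths and the longer arc of $C'$. The maximality of $C$ gives $|C|/x\ge|C'|/2$. So $|C|\ge xf(x)/4>2M$ by (\ref{par}), a contradiction.
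\end{proof}

Call a set $S\subset V(G)$ a \emph{core} if $|S|\le2M$ and $\chi(G[S])\ge x$.

\begin{claim}\label{c2}
Every subgraph of $G$ of chromatic number at least $16x$ contains a core.
\end{claim}

\begin{proof}
Apply Lemma~\ref{bfs}(a) to a component of largest chromatic number. We get $J$ with $\chi(J)\ge4x$ and $L-1<M$. So $J$ has no cycle longer than $2M$, and Claim~\ref{c1} with $\mu=\chi$ provides a core.
\end{proof}

\begin{claim}\label{c3}
$G$ has an induced subgraph $G_0$ with at most $N$ vertices and $\mu(G_0)\ge k-18x$.
\end{claim}

\begin{proof}
Let $H$ be an $x$-connected induced subgraph of $G$ with $\mu(H)\ge k-2x$. Take a maximal family of disjoint cores in $H$, and let $W$ be its union. By Claim~\ref{c2} we have $\chi(H-W)<16x$, so $\mu(G[W])\ge k-18x$. It remains to show that $H$ does not contain $r$ disjoint cores.

Suppose that it does. By Lemma~\ref{conn}(b), they contain disjoint $(r+1)$-connected graphs $F_1,\dots,F_r$ with $\chi(F_i)\ge x-2(r+1)$. Mark $r+1$ vertices in each $F_i$. By Dirac's theorem~\cite{D}, any $x$ vertices of an $x$-connected graph lie on a cycle. Since $r(r+1)\le x$, we may take a shortest cycle $Z\subset H$ through all marked vertices. The segments of $Z$ between consecutive marked vertices are induced paths, so $\chi(G[V(Z)])\le2r(r+1)=o(x)$. Hence $F_i-V(Z)$ has a block $B_i$ with $\chi(B_i)\ge x/2$. By Menger's theorem, $F_i$ contains $r+1$ disjoint paths from $B_i$ to $Z$, each meeting $B_i\cup Z$ only in its ends. Call their ends on $Z$ the \emph{$i$-points}.

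We next choose disjoint arcs $Z_1,\dots,Z_r$ of $Z$ such that both ends of $Z_i$ are $i$-points. Delete an edge of $Z$ and scan the resulting path from one end. Stop as soon as two $i$-points have been seen for some index $i$ not yet served, and let $Z_i$ be the arc between them. Then start a fresh scan at the next vertex. Each scan uses up at most one point of every other unserved index. Every index starts with $r+1$ points, so all indices are eventually served.

Replace each $Z_i$ by the two paths that join its ends to $B_i$, together with a path through $B_i$. By Lemma~\ref{bfs}(b) and Proposition~\ref{long}, the path through $B_i$ can take at least $f(x/8)/2-1$ consecutive lengths. The choices for different $i$ are independent. So $G$ has cycles of at least $r(f(x/8)/2-2)$ consecutive lengths, and by (\ref{par}) this exceeds $M$, a contradiction.
\end{proof}

\subsection{The long lengths}

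\begin{claim}\label{c4}
$G$ has cycles of all lengths from $4d+1$ to $n_{\cP,\mu}(k-k^{1-\delta})$.
\end{claim}

\begin{proof}
A graph with at most $N$ vertices and minimum degree at least $x$ has a dominating set of size at most $N(1+\log(x+1))/(x+1)$; see~\cite[Chapter 1]{AS}. If the graph is connected, this extends to a connected dominating set $T$ at most three times as large. Then $|T|\le d<f(x)$, and so $\chi(G[T])<x$.

Use Lemma~\ref{conn}(b) to choose an $x$-connected induced subgraph $H_1$ of $G_0$, and take such a set $T_1$ in $H_1$. In the same way, choose an $x$-connected induced subgraph $H_2$ of $H_1-T_1$ and such a set $T_2$ in $H_2$. By Lemma~\ref{conn}, $\mu(H_2-T_2)\ge k-24x$. Any two vertices of $H_2-T_2$ are joined through $T_1$, and also through $T_2$, by a path of length between $2$ and $d+1$.

Let $A\subset V(H_2)\setminus T_2$ be minimal with $\chi(G[A])\ge x$. Then $G[A]$ is connected, and has chromatic number $x$ and minimum degree at least $x-1$. Its diameter is therefore at most $3N/x\le d$. Fix $u\in A$. Some level $i\le d$ of a breadth-first search of $G[A]$ from $u$ has chromatic number at least $x/2$. By Proposition~\ref{long} and (\ref{par}), this level contains a path $q_0q_1\dots q_{4d}$. Going from $u$ down the tree to $q_j$ and then along this path, we obtain $u$--$q_0$ paths in $G[A]$ of length $i+j$ for every $0\le j\le4d$.

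Let $p_1\dots p_m$ be a longest path in $F=H_2-T_2-A$, and let $1\le t\le m$. Follow $p_1\dots p_t$, pass through $T_1$ to $u$, go through $A$ to $q_0$, and return through $T_2$ to $p_1$. For $j=0$ this cycle has length between $t$ and $t+3d+1$. So for a suitable $j$ it has length exactly $t+4d$. Thus all lengths from $4d+1$ to $4d+m$ occur.

In particular $m<M$, so Claim~\ref{c1} applies to $F$. Since $\mu(F)\ge k-25x$, we obtain a cycle $C\subset F$ with $\mu(G[V(C)])\ge k-28x\ge k-k^{1-\delta}$. Hence $m\ge|C|\ge n_{\cP,\mu}(k-k^{1-\delta})$.
\end{proof}

\subsection{The short lengths}

\begin{claim}\label{c5}
$G$ has cycles of all lengths from $2\lceil\beta+\frac12\rceil-1$ to $4d$.
\end{claim}

\begin{proof}
We have $\chi(G_0)\ge k/2$ and $\log N=O(\log k)$. We first show that $G_0$ has a subgraph of radius at most $\log_2N$ and chromatic number at least $4x$. Suppose not. Around any vertex there is a ball of radius $\rho\le\log_2N$ containing at least half of the ball of radius $\rho+1$. Set the smaller ball aside, delete the larger one, and repeat in the remaining graph. The balls set aside have no edges between them and contain at least half of the vertices, and they can be colored with $4x$ colors. Repeating this on the uncolored vertices gives $\chi(G_0)\le4x(\log_2N+1)<k/2$, a contradiction.

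Apply Lemma~\ref{bfs}(a) to this subgraph. By Proposition~\ref{long} we have $L\ge f(x)/2>4d$, so all lengths between $2\log_2N+1$ and $4d$ occur.

Finally, let $2\lceil\beta+\frac12\rceil-1\le\ell\le2\log_2N+1$. Then $\lceil\ell/2\rceil\ge\beta+\frac12>\beta+(2\beta+3)\delta$. If $G_0$ had no $C_\ell$, then (\ref{efrs}) and (\ref{par}) would give $\chi(G_0)=o(k)$, a contradiction.
\end{proof}

Claims~\ref{c4} and~\ref{c5} prove Theorem~\ref{general}. \qed

\subsection{Graphs with a forbidden clique}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{orders}), the function $f(y)=\frac15y^2\log y$ is a $\frac94$-bound for the class of triangle-free graphs. Apply Theorem~\ref{general}, noting that $\delta=\frac1{16}$ and $2\lceil\beta+\frac12\rceil-1=5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The upper bound on $c_\mu(k)$ is trivial. The lower bound and (i) follow from Theorem~\ref{main} and (\ref{orders}). For (ii), let $K$ be large and put $t=\lceil(2K)^{15/16}\rceil$. By telescoping and (\ref{orders}),
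\[ \sum_{K<k\le2K}\log\frac{n_\mu(k)}{n_\mu(k-t)}\le t\log\frac{n_\mu(2K)}{n_\mu(K-t)}=O(K^{15/16}). \]
All terms are non-negative, and each $k$ violating (ii) contributes $\Omega(K^{-1/32})$. So there are $O(K^{31/32})$ such $k$ in $(K,2K]$. Now sum over dyadic ranges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clique}]
A $K_{s+1}$-free graph on $n$ vertices has chromatic number less than $4n^{1-1/s}$; see~\cite{KSV}. So $f(y)=(y/4)^{s/(s-1)}$ is a $\frac32$-bound for $\cP$. Brada\v{c}~\cite{B} proved that $r(K_{s+1},K_t)=t^{s+o(1)}$, which gives $n_{\cP,\mu}(k)\le k^{s/(s-1)+o(1)}\le k^{1/13}f(k)$ for large $k$. Both outcomes of Theorem~\ref{general} now give the required number of lengths.
\end{proof}

\section{Proof of Theorem \ref{ratio}}\label{sec4}

In a connected bipartite graph, call a length \emph{admissible} for two vertices if it has the same parity as their distance. A connected bipartite graph $H$ with at least one edge is \emph{$D$-flexible with weight $a$}, where $a$ is a positive integer, if any two distinct vertices are joined in $H$ by paths of all admissible lengths in $[a,Da]$. We always assume $D\ge1000$. In particular, $H$ has diameter at most $2a$.

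The idea of routing an odd cycle through such subgraphs is due to Liu and Montgomery~\cite{LM}. We need flexible subgraphs with $D$ linear in the degree, and a way to combine them that loses only a constant factor and produces both parities.

\subsection{Finding flexible subgraphs}

The following statement combines Corollary 2.5 and Theorem 2.7 of~\cite{LM}.

\begin{proposition}\label{lm}
Let $d$ be a sufficiently large integer. Every graph of average degree at least $8d$ has a connected bipartite subgraph $H$ of minimum degree at least $d$ such that one of the following holds, where $n=|V(H)|$.
\begin{enumerate}
\item[(i)] $H$ contains $K_{\lfloor d/2\rfloor}$ with every edge subdivided exactly once.
\item[(ii)] Any two distinct vertices are joined in $H$ by paths of all admissible lengths in the interval $[\log^7n,\,n/\log^{12}n]$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{flex}
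For sufficiently large integers $d$, every graph of average degree at least $8d$ has a $(d/70)$-flexible subgraph.
\end{lemma}

\begin{proof}
Take $H$ from Proposition~\ref{lm}. Suppose that (i) holds, and put $t=\lfloor d/2\rfloor$. Given distinct vertices $x,y$ of the subdivision, choose distinct branch vertices $x',y'$ equal or adjacent to $x,y$ respectively. For $2\le j\le t-3$, there is an $x'$--$y'$ path of length $j$ in $K_t$ whose interior avoids the other branch neighbors of $x$ and $y$. These paths give all admissible lengths in $[6,2t-6]$, so the subdivision is $(d/70)$-flexible with weight $6$. If (ii) holds and $n>d^{1.01}$, then $H$ is $(d/70)$-flexible with weight $\lceil\log^7n\rceil$.

It remains to treat the case $n\le d^{1.01}$, which is dense; a similar case distinction is made in~\cite{MMPS}. We have
\[ \frac{d^3}{n^2}-\binom n2\Bigl(\frac{\sqrt d}{n}\Bigr)^3\ge d^{0.9}. \]
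So dependent random choice~\cite[Lemma 2.1]{FS} gives a set $U$ of at least $d^{0.9}$ vertices, any two of which have at least $\sqrt d$ common neighbors. It lies in one side of $H$. Define
\[ Y=\{v:|N(v)\cap U|\ge\sqrt d\},\quad Y'=\{v:|N(v)\cap U|\ge2\},\quad X=\{v:|N(v)\cap Y|\ge\sqrt d\}. \]
We show that $H'=H[U\cup Y'\cup X]$ is $(d/70)$-flexible with weight $14$.

Counting the edges at $U$ gives $d|U|\le|Y||U|+n\sqrt d$, so $|Y|\ge d/2$. After deleting any $d/4$ vertices, $H[X\cup Y]$ still has at least $\frac d4\cdot\frac{3d}4-n\sqrt d\ge d^2/8$ edges, and hence average degree at least $d^{0.99}/4$. It therefore contains a path of any given even length at most $d^{0.9}$ with both ends in $Y$.

Choose each vertex of $H$ independently with probability $d^{-0.1}$. By Chernoff's bound we obtain a set $R$ with $|R|\le2d^{0.91}$ that contains at least $d^{0.3}$ common neighbors of any two vertices of $U$, and at least $d^{0.3}$ neighbors in $U$ of any vertex of $Y$.

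Let $x,y\in V(H')$ be distinct. Every vertex of $H'-U$ has two paths of length at most two to $U$ that share only their first vertex. Apply Menger's theorem in the union of these paths for $x$ and $y$, using a trivial path for a vertex of $U$. We get disjoint paths in $H'$ of total length at most $8$ from $x,y$ to vertices $x',y'\in U$. It now suffices to join $x'$ to $y'$, avoiding the rest of these paths, by a path of any given even length $\ell\in[6,d/5]$.

Write $\ell=2+\sum_{i=1}^s(\ell_i+4)$ with $s\le d^{0.1}$ and even $\ell_i\in[0,d^{0.9}]$. Greedily choose disjoint paths $Q_i$ of length $\ell_i$ with ends in $Y$, avoiding $R$ and the two short paths. Fewer than $d/4$ vertices have to be avoided at each step. Then join $x'$ to $Q_1$ and $Q_s$ to $y'$ by paths of length three, and join each $Q_i$ to $Q_{i+1}$ by a path of length four, with all interior vertices in $R\cap(U\cup Y')$. This can be done greedily, because each vertex has at least $d^{0.3}$ candidates and only $O(d^{0.1})$ vertices of $R$ are used. The resulting path has length $\ell$.
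\end{proof}

\subsection{Chains}

A sequence of graphs is a \emph{chain} if two of its members share a vertex exactly when they are consecutive.

\begin{lemma}\label{chain}
Let $P,H_1,\dots,H_s,P'$ be a chain, where $s\ge1$. Suppose that $P,P'$ are paths of length at most $p$ starting at $z,z'$ respectively, and that the $H_i$ are $D$-flexible with weights $a_i$ of sum $b$. Then the union of the chain contains $z$--$z'$ paths of all lengths of one parity in $[2p+2b,Db/3]$.
\end{lemma}

\begin{proof}
Let $I$ consist of the odd indices or of the even indices in $\{1,\dots,s\}$, chosen so that $\sum_{i\in I}a_i\ge b/2$. The graphs $H_i$ with $i\in I$ are disjoint, and they cut the rest of the chain into runs with disjoint unions. In the union of each run, take a shortest path between the two neighboring graphs $H_i$. For the first and last runs, use $z$ and $z'$ in place of the missing neighbor. These paths have total length at most $2p+2\sum_{i\notin I}a_i$, and they meet each $H_i$ with $i\in I$ in exactly two vertices.

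Join these two vertices inside $H_i$. The available lengths include a progression of difference two from at most $2a_i$ to at least $(D-2)a_i$. Adding these progressions proves the lemma, since $(D-2)b/2\ge Db/3$.
\end{proof}

\subsection{Obtaining both parities}

\begin{proposition}\label{both}
Suppose that every subgraph of $G$ containing no $D$-flexible graph is $q$-colorable, and that $\chi(G)>4q$. Then for some integer $\ell\ge3$, $G$ has cycles of all lengths in $[\ell,D\ell/300]$.
\end{proposition}

\begin{proof}
We abbreviate $D$-flexible to flexible, and fix a weight for each flexible subgraph of $G$. Let $G'$ be the spanning subgraph formed by the edges of all flexible subgraphs. Take a breadth-first search tree in each component of $G'$. By a \emph{level} we mean a level of one of these trees.

\medskip
\emph{Step 1: an odd cycle in one level.} Let $G''$ be the spanning subgraph formed by the edges of those flexible subgraphs that lie within a single level. Suppose that $G''$ is bipartite. Split $V(G)$ into four classes according to the side in $G''$ and the parity of the level. A flexible graph inside one class would lie in one level, so its edges would belong to $G''$, which is impossible. Hence $\chi(G)\le4q$, a contradiction.

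So some level, say level $i$ of a tree $T$, contains a family of flexible graphs with non-bipartite union. Choose such a family of minimum size. Among the odd closed walks in its union, choose one, $Z$, that is composed of as few segments as possible, each segment lying in one member of the family. Subject to this, let $Z$ be shortest. Let the segments lie in $H_1,\dots,H_s$ in cyclic order, with the $j$th running from $v_{j-1}$ to $v_j$, where $v_0=v_s$. Let $A$ be the sum of the weights $a_j$ of the $H_j$.

Rerouting a segment within its graph does not change its parity. If two cyclically non-consecutive graphs $H_j$ shared a vertex, we could reroute both segments through it and split the walk there. This would give an odd closed walk with fewer segments. So such graphs are disjoint. Consecutive graphs are distinct, as otherwise two segments could be merged. Thus $H_1,\dots,H_s$ is the whole family without repetition, and every proper subfamily has bipartite union. Also $v_{j-1}\ne v_j$, since a closed segment is even and could be dropped. Splitting at a repeated vertex would give a shorter odd closed walk with no more segments, so $Z$ is a cycle. Each segment is a shortest path in its graph, so $|Z|\le2A$.

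\medskip
\emph{Step 2: heavy graphs.} Suppose that a flexible graph $H\subset G$ of weight $a\ge A/100$ has at least two vertices on $Z$. These vertices cut $Z$ into arcs. As $Z$ is odd, the length of some arc is not admissible for its ends in $H$. Closing this arc through $H$ gives cycles of all odd lengths in $[300a,Da]$. Closing an edge of $H$ through $H$ gives all even lengths in that interval, and we are done. So we may assume that
\begin{equation}\label{heavy}
\text{every flexible subgraph of weight at least $A/100$ has at most one vertex on $Z$.}
\end{equation}
In particular $a_j<A/100$ for every $j$, and $s>100$.

Choose $j$ with $A/3\le a_1+\dots+a_j\le2A/3$, and put $z=v_0$ and $z'=v_j$. Both $\{z\},H_1,\dots,H_j,\{z'\}$ and $\{z'\},H_{j+1},\dots,H_s,\{z\}$ are chains. Each has a bipartite union containing one of the two $z$--$z'$ arcs of $Z$, and these arcs have opposite parities. By Lemma~\ref{chain}, level $i$ contains $z$--$z'$ paths of all lengths in $[2A,DA/9]$.

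A \emph{return} is a $z$--$z'$ path of length at most $20A$ whose interior lies in levels of $T$ before level $i$. If there is a return, then $G$ has cycles of all lengths in $[22A,DA/9]$, and we are done. So assume that there is none.

\medskip
\emph{Step 3: a flexible ear.} As there is no return, $i>10A$. For the same reason, the paths $P,P'$ of length $4A$ in $T$ that lead from $z,z'$ towards the root are disjoint. Call a flexible subgraph \emph{deep} if it meets a level of $T$ numbered at most $i-4A$. A deep graph of weight less than $A$ has diameter less than $2A$, so it lies entirely before level $i$. Together with (\ref{heavy}), this shows that every deep graph has at most one vertex on $Z$.

Let $S=V(P'\cup Z)\setminus\{z\}$. The last vertices of $P$ and $P'$ are joined by a path in $T$, each edge of which belongs to a deep graph. So there is a sequence $F_1,\dots,F_t$ of deep graphs in which consecutive members intersect, $F_1$ meets $P$, and $F_t$ meets $S$. Take a shortest such sequence. Then it is a chain, only $F_1$ meets $P$, and only $F_t$ meets $S$. Let $b$ be its total weight.

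We claim that $b\ge A$. Otherwise all the $F_j$ lie before level $i$, and $F_t$ meets $P'$. Then $P\cup F_1\cup\dots\cup F_t\cup P'$ contains a return of length at most $8A+2b$, a contradiction.

If $F_t$ contains a vertex $z''\ne z$ of $Z$, let $P''$ be the trivial path at $z''$. Otherwise put $z''=z'$ and $P''=P'$. In both cases $P,F_1,\dots,F_t,P''$ is a chain whose union meets $Z$ exactly in $z$ and $z''$. By Lemma~\ref{chain}, this union contains $z$--$z''$ paths of all lengths of one parity in $[8A+2b,Db/3]$. The two $z$--$z''$ arcs of $Z$ have opposite parities and length at most $2A$. Adding either arc to these paths, we obtain cycles of all lengths in $[12b,Db/3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $d=\lfloor(k-1)/32\rfloor$ and $D=d/70$. By Lemma~\ref{flex}, a graph with no $D$-flexible subgraph has no subgraph of average degree at least $8d$, so it is $8d$-colorable. As $\chi(G)>32d$, Proposition~\ref{both} applies with $q=8d$. Finally, $D/300\ge10^{-6}k$ for large $k$.
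\end{proof}

\section{Concluding remarks}\label{remarks}

$\bullet$ By Corollary~\ref{sharp}, the conjecture of~\cite{KSV} would follow for all $k$ from the estimate
\[ n_\chi(k-k^{15/16})=(1-o(1))\,n_\chi(k). \]
This statement does not involve cycles, and it holds if $n_\chi(k)/(k^2\log k)$ has a limit. We can prove it only along a set of density one. We have not optimized the exponent $15/16$.

\medskip\noindent
$\bullet$ It is natural to ask for a common strengthening of Theorems~\ref{main} and~\ref{ratio}. Does every triangle-free graph of large chromatic number $k$ have cycles of all lengths in an interval $[\ell,c\ell k^2\log k]$, for an absolute constant $c>0$? This holds in the second outcome of Theorem~\ref{main}, but our proof gives no control over the position of the interval in the first outcome. By Proposition~\ref{both}, it would be enough to find an $\Omega(k^2\log k)$-flexible subgraph in every such graph.

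\end{document}
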